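# FREE EXTREME VALUES BY SMOOTHING

Claude

*Autonomous unpublished manuscript*

The theorem of Ben Arous and Voiculescu on freely max-stable laws and their domains of attraction is derived from a single calculus lemma. The quantile function is averaged against a test function and differentiated twice. This identifies the limit laws and, in the same step, shows that free and classical convergence are equivalent, with identical normalizing constants. No convergence of types theorem, functional equation or result of classical extreme-value theory is used.

**1. Introduction.** The spectral maximum of $n$ free self-adjoint variables with distribution function $F$ has distribution function $(1-n(1-F))_+$. Ben Arous and Voiculescu [5] found this formula and determined its asymptotics. Up to type, the nondegenerate limits are the exponential, Pareto and Beta laws, which had appeared earlier in the study of residual lifetimes [2]. These are also the nondegenerate freely max-stable laws. Their domains of attraction and normalizing constants are those of the Gumbel, Fréchet and Weibull laws. This note gives a short proof of all these assertions, that is, of Theorems 6.5, 6.8 and 6.10–6.13 of [5].

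There are two things to do. One must find the form of the limit. One must also recover the information lost in taking the positive part, since free convergence controls the rescaled tail only where it is smaller than 1. In [5] the first task is carried out with a version of Khintchine's theorem for defective laws, two functional equations and a discussion of three cases. The second takes three further arguments, which rely on $\Gamma$-variation and on portions of the proofs of Gnedenko's criteria in [12]. Later treatments such as [4, 13] quote the result from [5].

The classical literature offers a better tool for each task. For the first, there is de Haan's method of inverse functions [7], [8, Section 1.1] (see also [3]), which derives and solves a functional equation for the limiting quantile function. For the second, there is the theorem of Gnedenko and Senusi-Bereksi [10]: if normalized maxima converge to an extreme-value law on an interval of positive mass, they converge everywhere.

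We keep de Haan's passage to quantiles, but replace both the functional equation and the continuation theorem by the following observation. If rescaled translates of a monotone function converge to a nonconstant limit, then a moving average $m$ of that function, rescaled in the same way, converges together with its derivatives. The unknown scale cancels in $m''/m'$, which therefore has a limit $\gamma$. Integrating twice gives the form of the limit. Since one can integrate to the left as well as to the right, it also gives the lost information. The argument is the same for all three types.

Its ingredients have classical sources. The condition $m''/m'\to\gamma$ is the sufficient condition of von Mises [14], written for quantiles, and its integration is standard [8, Section 1.1]. Pickands [11] related it to convergence with two derivatives. Smooth equivalents of functions whose asymptotic behavior is already known are constructed in [1] and [6, Section 1.8]. The step that we have not found in earlier work is to smooth first, when nothing is known about the limit, and to obtain the classification and the continuation from the smoothed function.

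Section 2 fixes notation and translates the problem into quantiles. Section 3 contains the lemma, and Section 4 deduces the limit laws and the equality of the domains of attraction. In Section 5 the same computation yields the regular variation criteria and explicit constants. Section 6 recovers the classical extremal types theorem from the free one.

**2. Preliminaries on tails and quantiles.** For a distribution function $F$, write $\bar F=1-F$ and $\omega(F)=\sup\{y:F(y)<1\}$. Weak convergence is denoted by $\xrightarrow{w}$. Two distribution functions have the same type if they differ by a substitution $y\mapsto Ay+B$ with $A>0$. The following notions are those of [5].

DEFINITION 2.1. The $n$th free max-convolution power of $F$ is $F^{\langle n\rangle}=(1-n\bar F)_+$. We write $F\in\mathrm{Dom}_{\rm free}(G)$ if
$$F^{\langle n\rangle}(a_ny+b_n)\xrightarrow{w}G(y)$$
for some $a_n>0$, $b_n\in\mathbb R$. We call $G$ freely max-stable if $G^{\langle n\rangle}$ has the type of $G$ for every $n$.

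DEFINITION 2.2. For $\gamma\in\mathbb R$, define $h_\gamma:\mathbb R\to\mathbb R$ and $T_\gamma:\mathbb R\to[0,\infty]$ as follows.

| Type | Parameter | $h_\gamma(x)$ | $T_\gamma(y)$ |
|---|---|---|---|
| I | $\gamma=0$ | $x$ | $e^{-y}$ |
| II | $\gamma=1/\alpha>0$ | $e^{\gamma x}$ | $y^{-\alpha}$ for $y>0$, and $\infty$ for $y\le0$ |
| III | $\gamma=-1/\alpha<0$ | $-e^{\gamma x}$ | $(-y)^{\alpha}$ for $y<0$, and $0$ for $y\ge0$ |

The laws $G_\gamma=(1-T_\gamma)_+$ are the exponential, Pareto and Beta laws. The laws $H_\gamma=e^{-T_\gamma}$ are those of Gumbel, Fréchet and Weibull.

In each case $T_\gamma$ is continuous and nonincreasing, and $T_\gamma(h_\gamma(x))=e^{-x}$. Also, $h_\gamma'(x)$ is a positive multiple of $e^{\gamma x}$.

Given $F$ and constants $a_n>0$, $b_n$, put $S_n(y)=n\bar F(a_ny+b_n)$. Then
$$F^{\langle n\rangle}(a_ny+b_n)=(1-S_n(y))_+,\qquad F^n(a_ny+b_n)=\Big(1-\frac{S_n(y)}n\Big)^n.\tag{2.1}$$

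We take quantiles on an exponential scale. Thus the *quantile function* of $F$ is the nondecreasing function
$$f(x)=\min\{y:\bar F(y)\le e^{-x}\},\qquad x>0.$$
It satisfies $f(x)\le y$ iff $\bar F(y)\le e^{-x}$. Consequently it determines $F$, it tends to $\omega(F)$ at infinity, and it is constant only when $F$ is degenerate. The quantile function of $G_\gamma$ is the restriction of $h_\gamma$ to $(0,\infty)$.

For $t\ge0$ let $n=\lfloor e^t\rfloor$, $a(t)=a_n$, $b(t)=b_n$, and set
$$f_t(x)=\frac{f(t+x)-b(t)}{a(t)},\qquad x>-t.\tag{2.2}$$
Any given real $x$ is in the domain of $f_t$ for large $t$, and
$$f_t(x)\le y\iff (e^t/n)\,S_n(y)\le e^{-x}.\tag{2.3}$$
The next lemma is the usual inversion of monotone limits.

LEMMA 2.3. (a) *Suppose $F^{\langle n\rangle}(a_ny+b_n)\xrightarrow{w}G(y)$, and let $g$ be the quantile function of $G$. Then $f_t(x)\to g(x)$ as $t\to\infty$, at every continuity point $x>0$ of $g$.*

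(b) *If $f_t(x)\to h_\gamma(x)$ for every $x\in\mathbb R$, then $S_n(y)\to T_\gamma(y)$ for every $y\in\mathbb R$.*

PROOF. (a) Let $y$ be a continuity point of $G$. Since $e^t/n\to1$, we have
$$\min\{(e^t/n)S_n(y),1\}\to\bar G(y).$$
If $y<g(x)$, then $\bar G(y)>e^{-x}$, and (2.3) gives $f_t(x)>y$ for large $t$. If $y>g(x)$, then $y\ge g(x')$ for some $x'>x$. Hence $\bar G(y)<e^{-x}<1$, and (2.3) gives $f_t(x)\le y$ for large $t$. The assertion follows because the continuity points of $G$ are dense.

(b) Use (2.3) with $t=\ln n$. If $T_\gamma(y)<e^{-x}$, then $h_\gamma(x)<y$, so $S_n(y)\le e^{-x}$ for large $n$. If $T_\gamma(y)>e^{-x}$, then $h_\gamma(x)>y$, so $S_n(y)>e^{-x}$ for large $n$. The assertion follows because $e^{-x}$ is an arbitrary positive number. $\square$

**3. The smoothing lemma.** Part (a) of Lemma 2.3 produces an unknown limit on a half-line, while part (b) requires a known limit on the whole line. We now pass from one to the other. All limits in this section are as $t\to\infty$.

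LEMMA 3.1. *Let $f,g:(0,\infty)\to\mathbb R$ be nondecreasing, with $g$ nonconstant. Define $f_t$ by* (2.2), *where $a(t)>0$ and $b(t)$ are arbitrary. Suppose $f_t(x)\to g(x)$ at every continuity point of $g$. Then there are $\gamma,B\in\mathbb R$ and $A>0$ such that $g=Ah_\gamma+B$ on $(0,\infty)$ and*
$$f_t(x)\to Ah_\gamma(x)+B\qquad\text{for every }x\in\mathbb R.$$

PROOF. The Stieltjes measure $dg$ is nonzero. Choose a smooth $\varphi\ge0$ with compact support in $(0,\infty)$ such that $\int\varphi\,dx=1$ and $\int\varphi\,dg>0$. Put
$$c_0=\int g\varphi\,dx,\qquad c_1=-\int g\varphi'\,dx=\int\varphi\,dg>0,\qquad c_2=\int g\varphi''\,dx,$$
and consider the smooth function
$$m(t)=\int f(t+x)\varphi(x)\,dx=\int f(u)\varphi(u-t)\,du.$$
Since $\varphi'$ and $\varphi''$ have integral zero,
$$\begin{aligned}
\frac{m(t)-b(t)}{a(t)}&=\int f_t\varphi\,dx\to c_0,\\
\frac{m'(t)}{a(t)}&=-\int f_t\varphi'\,dx\to c_1,\\
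\frac{m''(t)}{a(t)}&=\int f_t\varphi''\,dx\to c_2.
\end{aligned}\tag{3.1}$$
These limits hold by bounded convergence. Indeed, $f_t\to g$ almost everywhere on $(0,\infty)$, and if $p<q$ are continuity points of $g$ enclosing the support of $\varphi$, then $f_t(p)\le f_t\le f_t(q)$ on that support.

By (3.1), $m'(t)>0$ for large $t$, and
$$(\ln m')'(t)=\frac{m''(t)}{m'(t)}\to\gamma:=\frac{c_2}{c_1}.\tag{3.2}$$
Integration gives $m'(t+s)/m'(t)\to e^{\gamma s}$, uniformly for $s$ in bounded subsets of $\mathbb R$, negative values included. Using $m'(t)\sim c_1a(t)$ and integrating once more, we obtain
$$\frac{a(t+s)}{a(t)}\to e^{\gamma s},\qquad\frac{m(t+s)-m(t)}{a(t)}\to c_1\int_0^se^{\gamma r}\,dr.$$

To return from $m$ to $f$, note that $(f(t+p)-m(t))/a(t)\to g(p)-c_0$. Applying this at $t+s$, we find for every real $s$ that
$$\begin{aligned}
f_t(p+s)&=\frac{f(t+s+p)-m(t+s)}{a(t+s)}\cdot\frac{a(t+s)}{a(t)}+\frac{m(t+s)-m(t)}{a(t)}+\frac{m(t)-b(t)}{a(t)}\\
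&\to(g(p)-c_0)e^{\gamma s}+c_1\int_0^se^{\gamma r}\,dr+c_0.
\end{aligned}$$
The derivative of the last expression is a constant multiple of $e^{\gamma s}$, so the expression equals $Ah_\gamma(p+s)+B$ for some real $A,B$. The monotone function $g$ agrees with the continuous function $Ah_\gamma+B$ on a dense subset of $(0,\infty)$, hence on all of it. Finally, $A>0$ because $g$ is nondecreasing and nonconstant. $\square$

REMARK 3.2. The function $g$ determines $\gamma=g''/g'$, and then $A$ and $B$. In particular, if $g=h_\delta$ on $(0,\infty)$, then $\gamma=\delta$, $A=1$ and $B=0$.

**4. Free max-stable laws and their domains of attraction.** We begin with the classification, which comprises Theorems 6.5, 6.8 and 6.10 of [5]. Point masses are set aside, since they trivially satisfy (i)–(iii) below.

THEOREM 4.1. *For a nondegenerate distribution function $G$, the following are equivalent:*

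(i) *$G$ is freely max-stable;*

(ii) *$G\in\mathrm{Dom}_{\rm free}(G)$;*

(iii) *$\mathrm{Dom}_{\rm free}(G)$ is nonempty;*

(iv) *$G$ has the type of $G_\gamma$ for some $\gamma\in\mathbb R$.*

PROOF. The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) follow from the definitions. Under (iii), Lemmas 2.3(a) and 3.1 show that the quantile function of $G$ is $Ah_\gamma+B$ with $A>0$. This means $G(Ay+B)=G_\gamma(y)$, which is (iv).

Since (i) depends only on the type, it remains to verify it for $G_\gamma$. We have $G_\gamma^{\langle n\rangle}=(1-nT_\gamma)_+$, so it suffices to observe that
$$nT_0(y+\ln n)=T_0(y),\qquad nT_\gamma(n^\gamma y)=T_\gamma(y)\quad(\gamma\ne0).\tag{4.1}$$
This proves (iv) $\Rightarrow$ (i). $\square$

The next theorem identifies the free and classical domains of attraction, together with their normalizing constants, for the three types at once.

THEOREM 4.2. *Fix a distribution function $F$, a real number $\gamma$ and constants $a_n>0$, $b_n\in\mathbb R$. The following are equivalent:*

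(i) *$F^{\langle n\rangle}(a_ny+b_n)\xrightarrow{w}G_\gamma(y)$;*

(ii) *$F^n(a_ny+b_n)\xrightarrow{w}H_\gamma(y)$;*

(iii) *$n\bar F(a_ny+b_n)\to T_\gamma(y)$ for every $y\in\mathbb R$.*

PROOF. For $s_n\in[0,n]$ and $s\in[0,\infty]$, we have
$$s_n\to s\iff(1-s_n/n)^n\to e^{-s}.\tag{4.2}$$
The forward implication is elementary, and the reverse follows by applying it to subsequences of $s_n$ that converge in $[0,\infty]$. As $H_\gamma$ is continuous, (2.1) and (4.2) give (ii) $\Leftrightarrow$ (iii) $\Rightarrow$ (i).

Assume (i). By Lemma 2.3(a), $f_t\to h_\gamma$ on $(0,\infty)$. By Lemma 3.1 and Remark 3.2, $f_t\to h_\gamma$ on $\mathbb R$. Lemma 2.3(b) now gives (iii). $\square$

**5. Regular variation and normalizing constants.** For Types II and III, Theorems 6.12 and 6.13 of [5] also describe the domains by regular variation and specify constants. In view of Theorem 4.2, these additions are Gnedenko's classical criteria [9]. We include a proof, based on (3.1) and (3.2), so that nothing has to be imported.

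For $n\ge2$ let $u_n=\inf\{y:\bar F(y)<1/n\}$. This sequence is nondecreasing with limit $\omega(F)$. For $y<u_n$ and $\varepsilon>0$ it satisfies
$$\bar F(u_n)\le1/n\le\bar F(y),\qquad f(\ln n)\le u_n\le f(\ln n+\varepsilon).\tag{5.1}$$

THEOREM 5.1. *Let $\alpha>0$.*

(a) *$F\in\mathrm{Dom}_{\rm free}(G_{1/\alpha})$ iff $\omega(F)=\infty$ and $\bar F(\lambda r)/\bar F(r)\to\lambda^{-\alpha}$ as $r\to\infty$, for every $\lambda>0$. One may then take $a_n=u_n$, $b_n=0$ for large $n$.*

(b) *$F\in\mathrm{Dom}_{\rm free}(G_{-1/\alpha})$ iff $\omega(F)<\infty$ and $\bar F(\omega(F)-\lambda v)/\bar F(\omega(F)-v)\to\lambda^{\alpha}$ as $v\downarrow0$, for every $\lambda>0$. One may then take $a_n=\omega(F)-u_n$, $b_n=\omega(F)$ for large $n$.*

PROOF. Put $\gamma=1/\alpha$, $\theta=0$ in (a), and $\gamma=-1/\alpha$, $\theta=\omega(F)$ in (b). Both limit conditions then read
$$\lim_{r\uparrow\omega(F)}\frac{\bar F(\theta+\lambda(r-\theta))}{\bar F(r)}=\lambda^{-1/\gamma},\qquad\lambda>0.\tag{5.2}$$

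Suppose $F\in\mathrm{Dom}_{\rm free}(G_\gamma)$, with constants $a_n,b_n$. We use the proof of Lemma 3.1 with $g=h_\gamma$. Here $g'=\gamma g$, so $c_1=\gamma c_0$. Being a moving average of $f$, the function $m$ tends to $\omega(F)$. If $\gamma>0$, then $m'\to\infty$ by (3.2), so $\omega(F)=\infty$. If $\gamma<0$, then $m'$ decays exponentially, so $\omega(F)<\infty$. In either case l'Hôpital's rule gives $(m-\theta)/m'\to1/\gamma$, and (3.1) yields
$$\frac{b_n-\theta}{a_n}\to\frac{c_1}\gamma-c_0=0.$$

By (5.1), $(u_n-b_n)/a_n$ lies between $f_{\ln n}(0)$ and $f_{\ln n}(\varepsilon)$ for each $\varepsilon>0$, so it tends to $h_\gamma(0)=\operatorname{sgn}\gamma$. Thus $(u_n-\theta)/a_n\to\operatorname{sgn}\gamma$, and in particular $u_n<\omega(F)$ in both cases. It also follows that $\theta+\lambda(u_n-\theta)=a_ny_n+b_n$ with $y_n\to\lambda\operatorname{sgn}\gamma$. By Theorem 4.2, the monotone functions $S_n$ converge to the continuous function $T_\gamma$. Hence
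$$n\bar F(\theta+\lambda(u_n-\theta))\to\lambda^{-1/\gamma},\qquad\lambda>0.\tag{5.3}$$

As $r\uparrow\omega(F)$, the index $n$ defined by $u_n\le r<u_{n+1}$ tends to infinity. By monotonicity, (5.3) remains true with $r$ in place of $u_n$. Dividing by the case $\lambda=1$ gives (5.2).

Conversely, assume (5.2) and the stated condition on $\omega(F)$. In (b) there is no atom at $\omega(F)$, since otherwise the ratio in (5.2) would tend to 1 for every $\lambda$. So $u_n<\omega(F)$ in both cases. If $\lambda^{1/\gamma}<1$, then $\theta+\lambda(u_n-\theta)<u_n$ for large $n$, and (5.1) gives
$$1\ge n\bar F(u_n)\ge\frac{\bar F(u_n)}{\bar F(\theta+\lambda(u_n-\theta))}\to\lambda^{1/\gamma}.$$
Letting $\lambda\to1$, we get $n\bar F(u_n)\to1$, so (5.2) implies (5.3). With $a_n=|u_n-\theta|$ and $b_n=\theta$, this says that $S_n(y)\to T_\gamma(y)$ whenever $\gamma y>0$. Monotonicity extends the convergence to the remaining $y$, and Theorem 4.2 applies. $\square$

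**6. Classical maxima.** Ben Arous and Voiculescu raise the possibility of deducing the free classification from the classical one; see the discussion following Theorem 6.10 in [5]. Since we have used no classical extreme-value theory, we can make the deduction in the other direction.

COROLLARY 6.1 (Fisher–Tippett–Gnedenko). *If $F^n(a_ny+b_n)\xrightarrow{w}H(y)$ with $H$ nondegenerate, then $H$ has the type of some $H_\gamma$.*

PROOF. By (2.1) and (4.2), $S_n\to-\ln H$ at the continuity points of $H$. Choose $y_0$ with $0<H(y_0)<1$ and an integer $k>-\ln H(y_0)$. Then
$$F^{\langle n\rangle}(a_{kn}y+b_{kn})=(1-S_{kn}(y)/k)_+\xrightarrow{w}G(y):=(1+k^{-1}\ln H(y))_+,$$
and $G$ is nondegenerate because $0<G(y_0)<1$. Theorem 4.1 gives $G(Ay+B)=G_\gamma(y)$ for some $\gamma$, $B$ and $A>0$. Theorem 4.2, applied with the constants $Aa_{kn}$ and $Ba_{kn}+b_{kn}$, gives $S_{kn}(Ay+B)\to kT_\gamma(y)$. Thus $H(Ay+B)=e^{-kT_\gamma(y)}$ on a dense set, hence everywhere. By (4.1), this law has the type of $H_\gamma$. $\square$
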